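\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[totalwidth=450pt, totalheight=650pt]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\vsig}{\varsigma}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Multi-parameter singular Radon transforms:\\ the $L^p$ theory for general sets of scales}
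\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove $L^p$ estimates for the operators
\[
f\mapsto \psi(x)\int f(\gamma_t(x))K(t)\,dt,
\]
where $\gamma$ is smooth, $\gamma_0(x)\equiv x$, and $K$ is a multi-parameter singular kernel whose dyadic pieces are indexed by a set of scales $\sA\subseteq[0,1]^\nu$. For every $\sA$ closed under the coordinatewise maximum, Street gave conditions on $\gamma$ which imply boundedness on $L^2$. Boundedness on $L^p$ was obtained by Stein and Street for sets $\sA$ of a special form. We show that Street's hypotheses, with nothing added, imply boundedness on $L^p$ for all $1<p<\infty$. We also show that if the closure condition on $\sA$ is dropped, then $L^p$ boundedness can fail for each $p\neq2$, even when every operator in the class is bounded on $L^2$.
\end{abstract}

\tableofcontents

\section{Introduction}

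This paper concerns the singular Radon transforms
\begin{equation}\label{EqnIntro}
Tf(x)=\psi(x)\int f(\gamma_t(x))K(t)\,dt .
\end{equation}
Here $t\in\R^N$, $x\in\R^n$, $\psi$ is a cutoff, and $\gamma$ is a smooth map with $\gamma_0(x)\equiv x$. For Calder\'on--Zygmund kernels $K$, the $L^p$ theory is due to Christ, Nagel, Stein, and Wainger \cite{CNSW}. Street \cite{Str} allowed $K$ to be a sum of bump functions under $\nu$-parameter dilations, indexed by the dyadic points of a set $\sA\subseteq[0,1]^\nu$. His only requirement on this set is
\begin{equation}\label{EqnClosed}
\delta,\delta'\in\sA\ \Longrightarrow\ \delta\vee\delta'\in\sA,
\end{equation}
where $\vee$ is the coordinatewise maximum. His conditions on $\gamma$ are imposed only at the scales in $\sA$, so a smaller set admits more surfaces. The conclusion is that $T$ is bounded on $L^2$.

The $L^p$ theory has been less general; see Remark 7.4 of \cite{Str}. Stein and Street \cite{SS2} proved boundedness for $1<p<\infty$ when
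\[
\sA=\{\delta\in[0,1]^\nu:\delta_{\mu_0}\le\delta_{\mu_0+1}\le\dots\le\delta_\nu\},
\]
which covers product and flag kernels, and they noted that their method reaches some further sets. For real analytic $\gamma$ and $\sA=[0,1]^\nu$, they simplified the hypotheses in \cite{SS3}, and Zhang \cite{Zha} proved them necessary. Convolution operators built from dyadic sums over certain cones of scales were studied by Nagel, Ricci, Stein, and Wainger \cite{NRSW}.

We prove the $L^p$ theorem for every set satisfying \eqref{EqnClosed}. Such a set may have arbitrarily large gaps and an arbitrarily complicated boundary, and nothing is assumed about $\gamma$ at the scales outside it. In particular, one cannot attach a Calder\'on--Zygmund theory to each parameter separately, which is how the square functions of \cite{SS2} arise.

Sections \ref{SecKernels}--\ref{SecResults} contain the definitions and statements. Section \ref{SecNotation} fixes notation, and Section \ref{SecOutline} describes the plan of the proof. Section \ref{SecCC} records what we take from \cite{Str}, and the proof occupies Sections \ref{SecL2}--\ref{SecEnd}. Section \ref{SecExamples} gives two examples. The first is a polynomial surface to which our theorem applies but which cannot be treated using convex sets of scales. The second shows that \eqref{EqnClosed} cannot be omitted.

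\subsection{Informal statement of the main result}
Expand the vector field
\begin{equation}\label{EqnW}
W(t,x)=\frac{d}{d\epsilon}\Big|_{\epsilon=1}\gamma_{\epsilon t}\circ\gamma_t^{-1}(x)\sim\sum_\alpha t^\alpha X_\alpha(x)
\end{equation}
in a Taylor series. Call $\alpha$ a \emph{pure power} if $t^\alpha$ is affected by only one of the $\nu$ dilation parameters. Suppose that, uniformly for $\delta\in\sA$, the dilated fields $X_\alpha$ with $\alpha$ a pure power generate a finitely generated involutive module containing $W(\delta t)$. Then \eqref{EqnIntro} is bounded on $L^p$ for every $1<p<\infty$.

\section{Kernels}\label{SecKernels}

Fix nonzero $e_1,\dots,e_N\in[0,\infty)^\nu$, and put $\delta t=(\delta^{e_1}t_1,\dots,\delta^{e_N}t_N)$. For $j\in\N^\nu$ let
$\vsig^{(2^j)}(t)=2^{j\cdot(e_1+\dots+e_N)}\vsig(2^jt)$. Write
\[
A=\{j\in\N^\nu:2^{-j}\in\sA\}.
\]
By \eqref{EqnClosed}, $A$ is closed under the coordinatewise minimum $\wedge$. For $v\in\R^\nu$ we set $|v|=\max_\mu|v_\mu|$. Inequalities between vectors are meant coordinatewise.

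\begin{defn}
The class $\sK^\sharp(N,e,a,\sA)$ consists of the sums $K=\sum_{j\in A}\vsig_j^{(2^j)}$ for which $\{\vsig_j\}$ is bounded in $C_0^\infty(B^N(a))$ and the following holds for some $c_0>0$. Whenever $k\le j$ are distinct elements of $A$, there is a set $I\subseteq\{1,\dots,N\}$ such that
\begin{equation}\label{EqnCancel}
\int\vsig_j(t)\prod_{i\in I}dt_i=0,\qquad (j-k)\cdot e_i\ge c_0|j-k|\quad(i\in I).
\end{equation}
\end{defn}

Taking $k=\min A$ shows that the sum converges in distributions. The class $\widetilde\sK$ of \cite{Str} is defined by asking that $\vsig_j$ have integral zero in the variables $\{t_i:e_i^\mu\ne0\}$ for each $\mu$. It lies in $\sK^\sharp$, as one sees by choosing $\mu$ with $j_\mu-k_\mu=|j-k|$. The larger class $\sK$ of \cite{Str} also lies in $\sK^\sharp$: \eqref{EqnCancel} is the property extracted from its definition in Section 15 and Lemma 16.1 there.\footnote{That argument selects a $\prec$-maximal index above a given one. As in \cite{Str}, we read the definition of $\sK$ so that such an index exists.}

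\section{Surfaces}\label{SecSurfaces}

Let $V=(V_1,\dots,V_q)$ be a list of smooth vector fields. The ball $B_V(x,\xi)$ is the set of points reached from $x$ in unit time by paths with velocity $\sum a_l(s)V_l$, where $\|a\|_\infty<\xi$. We say that $V$ \emph{controls} a vector field $Y$ at $x$ if $Y=\sum c_lV_l$ on some $B_V(x,\xi)$, with all derivatives $V_{l_1}\cdots V_{l_m}c_l$ ($m\geq0$) continuous and bounded there. If $Y$ depends on a small parameter $t$, derivatives in $t$ are included. Control is \emph{uniform} in a family if $\xi$, the range of $t$, and these bounds are uniform.

Let $K_0\subset\R^n$ be compact, and let $\gamma$ be smooth near $\{0\}\times K_0$, with $\gamma_0(x)\equiv x$. We make the assumptions of Section 6 of \cite{Str}, which we need only at dyadic scales. Thus there are vector fields $X_1,\dots,X_q$ with degrees $0\neq d_l\in[0,\infty)^\nu$, and a number $r\le q$, with the following properties.
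\begin{itemize}
\item[(H1)] For $i\le r$, $X_i$ is a coefficient $X_\alpha$ in \eqref{EqnW}, and $d_i=\sum_m\alpha_me_m$ has exactly one nonzero component. We call $X_i$ a \emph{generator}, and the index $\mu(i)$ of that component its \emph{direction}. The other $X_l$ are iterated brackets of generators, and degrees add under brackets.
\item[(H2)] Put $Z^j_l=2^{-j\cdot d_l}X_l$. The list $Z^j$ controls the brackets $[Z^j_l,Z^j_m]$ and the field $W(2^{-j}t)$, uniformly for $x\in K_0$ and $j\in A$.
\end{itemize}

\section{Statement of results}\label{SecResults}

\begin{thm}\label{ThmMain}
Let $\sA\subseteq[0,1]^\nu$ satisfy \eqref{EqnClosed}, and let $\gamma$ satisfy (H1) and (H2). Let $K_1$ be a compact subset of the interior of $K_0$. There is $a>0$ such that, for all $K\in\sK^\sharp(N,e,a,\sA)$, all smooth $\psi_1,\psi_2$ supported in $K_1$, and all smooth $\kappa$, the operator
\[
Tf(x)=\psi_1(x)\int f(\gamma_t(x))\,\psi_2(\gamma_t(x))\,\kappa(t,x)\,K(t)\,dt
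\]
is bounded on $L^p(\R^n)$ for every $1<p<\infty$.
\end{thm}

Take $\kappa=1$, $\psi_1=\psi$, and $\psi_2=1$ near the support of $\psi$. It follows that Theorem 7.1 of \cite{Str} holds with $L^2$ replaced by $L^p$, $1<p<\infty$. The next result shows that the passage from $L^2$ to $L^p$ itself depends on \eqref{EqnClosed}.

\begin{prop}\label{PropSharp}
There are a polynomial $\gamma$ and a set $\sA\subseteq[0,1]^3$, satisfying (H1) and (H2) but not \eqref{EqnClosed}, with the following property for every $a>0$. The operator $f\mapsto\int f(\gamma_t(\cdot))K(t)\,dt$ is bounded on $L^2(\R^2)$ for all $K\in\widetilde\sK$, but for each $p\ne2$ it is unbounded on $L^p(\R^2)$ for some $K\in\widetilde\sK$.
\end{prop}

\section{Basic notation}\label{SecNotation}

Constants $C$ and $\epsilon>0$ may change from line to line. An operator norm with no subscript is taken on $L^2$. For $F\subseteq\{1,\dots,\nu\}$, $F^c$ is its complement and $j_F=(j_\mu)_{\mu\in F}$. We have $T=\sum_{j\in A}T_j$, where
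\[
T_j=\int B_{2^{-j}t}\,\vsig_j(t)\,dt,\qquad B_tf(x)=\psi_1(x)\kappa(t,x)(\psi_2f)(\gamma_t(x)).
\]
The adjoint $T_j^*$ has the same form, with $\gamma_t^{-1}$ in place of $\gamma_t$. After intersecting $A$ with a large cube, \emph{we assume that $A$ is finite}. No constant will depend on the cube.

Fix a compact neighborhood $K_2$ of $K_1$, and a real $\chi\in C_0^\infty(\operatorname{int}K_0)$ equal to $1$ near $K_2$. By modifying the data away from $K_0$, we may assume that the $X_l$ are compactly supported on $\R^n$ and that $\gamma_t$ is a diffeomorphism of $\R^n$ for small $t$. Whenever we use (H2), it is for a product of boundedly many operators, each moving points a short distance, which includes a cutoff such as $\chi$. So only points of a fixed compact subset of $\operatorname{int}K_0$ occur, and pointwise statements refer to such points.

Let $\phi\ge0$ be smooth, of integral $1$, and supported in a small interval $(-a_1,a_1)$. For a vector field $Y$, a list $V$, and $L\ge0$, put
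\[
\sE(Y)f(x)=\int f(e^{uY}x)\phi(u)\,du,\qquad Q^V_L=\prod_l\sE(2^{-L}V_l),\qquad Q_{j,L}=Q_L^{Z^j}.
\]
We order the factors of $Q_{j,L}$ so that
\begin{equation}\label{EqnQ}
Q_{j,L}=N_jP^1_{j_1}\cdots P^\nu_{j_\nu},\qquad P^\mu_h=\prod_{i\le r,\ \mu(i)=\mu}\sE(2^{-L-h|d_i|}X_i),
\end{equation}
where $N_j$ collects the factors with $l>r$.

The symbol $\fM$ denotes a composition of boundedly many of the maximal operators
\[
f\mapsto\sup_{0<s\le1}\frac1{2s}\int_{-s}^s|f(e^{uX_l}x)|\,du.
\]
For bounded times, composition with a flow is bounded on every $L^p$. Hence, by Calder\'on's transference argument \cite{Cal}, the Hardy--Littlewood, Fefferman--Stein, and Hilbert space valued Littlewood--Paley inequalities hold along each single flow, for kernels supported in $[-1,1]$. In particular, $\fM$ is bounded on $L^p$ for $1<p\le\infty$.

\section{Informal outline of the proof}\label{SecOutline}

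We need a bound for the family $\{T_j\}$ on $L^p(\ell^2)$, and a Littlewood--Paley decomposition which separates the $T_j$.

For the first, we freeze $t$ and study the maximal function of averages over balls which are $2^L$ times smaller than the ball of scale $j$ and are displaced by $\gamma_{2^{-j}t}$. We show that its norm is $O(L^C)$. This is an analogue of the logarithmic bound for the classical shifted maximal function (see \cite{Mus}), which was applied to variable curves in \cite{GHLR}. As in \cite{RS,SS2}, we subtract terms in which some of the $t$ variables vanish, and we bootstrap from $L^2$ in the manner of \cite{NSW}.

The difficulty is the $L^2$ estimate. It requires frequency projections onto unions of arbitrarily many boxes with corners in $A$, built from flows which do not commute. In Section \ref{SecL2} we show, by induction on the number of parameters, that such projections multiply like indicator functions, up to errors living on the faces of the boxes. This gives a quadratic inequality for their norms.

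For the second, we apply the one-dimensional Littlewood--Paley decompositions along the generators one after another. The resulting square function is bounded in any order, but a long flow of one field may destroy frequency localization along another. We avoid this by a choice depending on $j$. If $A$ contains a point far below $j$ in direction $\mu$, then the flows in that direction behave like polynomials for a long time. We decompose along each generator only over that range, and we treat the generators with the shortest range first (Section \ref{SecLP}).

\section{Carnot--Carath\'eodory geometry}\label{SecCC}

A list $V$ is \emph{regular} if it consists of certain generators and iterated brackets of them, and it controls each $[V_l,V_m]$ uniformly on compact subsets of $\operatorname{int}K_0$. We always consider families of lists which are bounded in $C^\infty$ and uniformly regular, such as $\{Z^k\}_{k\in A}$. All statements are uniform in the family. We use two results of Street.

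\begin{thm}[\cite{Str}, Theorem 11.1 and Propositions 12.3 and 12.6]\label{ThmChart}
Let $V$ be regular. The leaf through each $x$ has a chart centered at $x$, defined on a Euclidean ball of radius $\approx1$ and covering some $B_V(x,\xi)$ with $\xi\approx1$, in which the $V_l$ are bounded in $C^\infty$ and span the tangent space uniformly. If $\hat\gamma_0$ is the identity and $V$ controls the field \eqref{EqnW} of $\hat\gamma$, then in this chart $\hat\gamma_t^{\pm1}(y)$ is uniformly smooth in $(t,y)$ near $(0,0)$.
\end{thm}

In the last situation we say that $V$ controls $\hat\gamma$. It then controls $\hat\gamma_t^{-1}$ as well.

\begin{thm}[\cite{Str}, Theorem 14.5]\label{ThmStreet}
Let the regular list $V$ control $\hat\gamma_{1,t},\dots,\hat\gamma_{M,t}$ and $\tilde\gamma_{t,\xi}$. Suppose each generator of $V$ is a Taylor coefficient, of bounded order, of the field \eqref{EqnW} of some $\hat\gamma_i$. Put
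\[
S_if(x)=\int f(\hat\gamma_{i,t}(x))\kappa_i(t,x)\varphi_i(t)\,dt,\qquad
R^\xi f(x)=\int f(\tilde\gamma_{t,\xi}(x))\tilde\kappa(t,\xi,x)\tilde\varphi(t)\,dt,
\]
where the amplitudes are uniformly smooth and contain cutoffs. If the $\varphi_i$ and $\tilde\varphi$ are supported near $0$, then for $0<\zeta\le1$,
\[
\|S_1\cdots S_M(R^\zeta-R^0)\|\lesssim\zeta^\epsilon\,\|\tilde\varphi\|_{L^1}\prod_i\|\varphi_i\|_{C^1}.
\]
\end{thm}

The form of the constant is not displayed in \cite{Str}, but it is what the proof gives: the $\varphi_i$ enter only through the $C^1$ norm in Proposition 13.2 there, and the operator is linear in each of them. Likewise, $\epsilon$ and the permitted size of the supports depend only on $V$ and the maps.

We note two consequences. First, work in the chart at $x$, of dimension $n_0$, and change variables using $n_0$ of the fields which form a basis. For $y$ near the center this gives
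\[
Q^V_Lf(y)=\int f(y+2^{-L}w)k(w,y)\,dw,
\]
with $k$ uniformly smooth and supported in $|w|\le Ca_1$. The same change of variables bounds the average over a small centered ball by an iterated average along the flows. Thus, for $f\ge0$ and small $\varrho$,
\begin{equation}\label{EqnBall}
Q^V_Lf(y)+2^{-L}|\nabla Q^V_Lf(y)|\lesssim2^{Ln_0}\int_{|z-y|\le Ca_12^{-L}}f,
\qquad
\varrho^{-n_0}\int_{|z|\le\varrho}f\lesssim\fM f(x),
\end{equation}
the second estimate being for $V=Z^j$.

Second, $I-Q_{j,L}$ is a sum of $q$ products, each ending in a factor $R=I-\sE(2^{-L}Z^j_l)$. We have $\|RT_j\|^2\lesssim\|T_jT_j^*R^*\|$ and $\|RT_j^*\|^2\lesssim\|T_j^*T_jR^*\|$. So (H1) and Theorem \ref{ThmStreet} give
\begin{equation}\label{EqnSmoothing}
\|(I-Q_{j,L})T_j\|+\|(I-Q_{j,L})T_j^*\|\lesssim2^{-\epsilon L}.
\end{equation}

We need a version of Theorem \ref{ThmStreet} in which the small factor may stand anywhere in the product. Fix a small $a_0>0$; later $a$ and $a_1$ are taken much smaller. An \emph{elementary operator} for $V$ is an operator $f\mapsto\kappa\cdot f\circ\theta$ with $\kappa$ uniformly smooth, where
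\begin{itemize}
\item $\theta=e^{uV_l}$ with $|u|\le a_0$, or
\item $V=Z^k$ and $\theta=\gamma_{2^{-k}t}^{\pm1}$ with $|t|\le a_0$.
\end{itemize}
A \emph{smoothing factor} for $V_i$ is an operator $f\mapsto\int f(e^{uV_i}x)\kappa(u,x)\varphi(u)\,du$ with $\varphi$ supported in $(-a_0,a_0)$. Put $\|f\|_V=\|f\|_\infty+\sum_l\|V_lf\|_\infty$.

\begin{lemma}\label{LemmaWord}
Let $V$ be regular, let $M$ be given, and let $a_0$ be small enough. Let $\Phi$ be a product of at most $M$ factors, including a cutoff. Suppose it has one smoothing factor for each generator, with $\|\varphi\|_{C^1}\lesssim2^L$, and that its other factors are elementary. Let $\Phi'$ be obtained by replacing an elementary factor $B$ by an elementary $B'$ with $\|(B-B')f\|_\infty\lesssim\zeta\|f\|_V$, where $\zeta\le1$. Then
\[
\|\Phi-\Phi'\|\lesssim2^{CL}\zeta^\epsilon,
\]
with $C$ and $\epsilon$ independent of the amplitudes.
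\end{lemma}

\begin{proof}
Move all the maps $\theta$ to the left. Then $\Phi$ is a bounded operator times a product of smoothing factors for fields $\tilde V_i$, each obtained by transporting a generator $V_i$ by at most $M$ of these maps. Complete the $\tilde V_i$ to a list $\tilde V$ by taking the same brackets as in $V$.

Near the center of any chart for $V$, the list $\tilde V$ is uniformly smooth and differs from $V$ by $O(a_0)$. So it spans uniformly there. By Cramer's rule, $\tilde V$ is regular and controls every $V_l$. Now $I-Q^V_s$ is a sum of products each beginning with a factor $I-\sE(2^{-s}V_l)$. Theorem \ref{ThmStreet}, applied to $\tilde V$, gives $\|\Phi(I-Q_s^V)\|\lesssim2^{CL-\epsilon s}$. The same holds for $\Phi'$.

On the other hand, $\|Q^V_sf\|_V\lesssim2^s\|f\|_\infty$ by \eqref{EqnBall}, and elementary operators are bounded for $\|\cdot\|_V$ by Theorem \ref{ThmChart}. Hence $(\Phi-\Phi')Q_s^V$ has norm $O(2^{CL+s}\zeta)$ on $L^\infty$ and $O(2^{CL})$ on $L^1$. Interpolate, and take $2^s=\zeta^{-1/2}$.
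\end{proof}

By integration, the lemma also applies when further factors are averages of elementary operators, and when the small factor is an average of differences $B-B'$, against measures of bounded total variation. We use it in this form.

Finally, we need a criterion for regularity. For a vector $v$ at $x$, put $|v|_V=\inf\{|c|:v=\sum c_lV_l(x)\}$. Write $V_w$ for an iterated bracket of members of $V$.

\begin{lemma}\label{LemmaRegular}
Suppose that for each $w$ we have $|V_w|_V\le C_w$ on $\operatorname{int}K_0$. Then $V$ controls each $V_w$, uniformly on compact subsets.
\end{lemma}

\begin{proof}
Let $c_w(x)$ be the coefficient vector of least norm for $V_w(x)$. Fix $i$. Let $E$ be the matrix whose columns are the coefficient vectors of the $V_l$, and let $J$ be the corresponding matrix for the $[V_i,V_l]$.

Along an integral curve of $V_i$, pull back the matrix $(V_1,\dots,V_q)$ and the vector $V_w$ by the flow. Call the results $Y(u)$ and $v(u)$. Since $Y'=YJ$ with $J$ bounded, the range of $Y$ is constant. On this range, $c_w=Y^T(YY^T)^{-1}v$. Differentiating gives
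\[
V_ic_w=c_{[i,w]}-Jc_w+(I-E)J^Tc_w .
\]
By induction, every $V_{l_1}\cdots V_{l_m}c_w$ is a polynomial in finitely many $c_{w'}$, and so is bounded. The same differential equation along the paths defining $B_V(x,\xi)$ shows that $V$ has constant rank on this ball. Hence the $c_w$ are continuous there.
\end{proof}

\section{An $L^2$ calculus for unions of boxes}\label{SecL2}

In this section and the next, $L\ge1$ and $|t|<a$, and estimates are uniform in $t$. Everything remains true with $\gamma^{-1}$ in place of $\gamma$.

For $F\subseteq\{1,\dots,\nu\}$, let $t^F$ be obtained from $t$ by setting $t_i=0$ whenever $e_i^\mu\neq0$ for some $\mu\notin F$. Put
\[
\theta^F_jf=f\circ\gamma_{2^{-j}t^F}.
\]
This operator depends on $j$ only through $j_F$. Let $H$ be an integer larger than every coordinate of every point of $A$. Define $P^\mu_h$ by \eqref{EqnQ} for $0\le h<H$, and put $P_H^\mu=I$, $P^\mu_{-1}=0$, and $\Delta_h^\mu=P^\mu_h-P^\mu_{h-1}$.

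\begin{defn}
Let $G\subseteq\{1,\dots,\nu\}$. A \emph{word with free directions $G$} is a product $\Phi(\bm)$ of boundedly many factors of the following kinds, or their adjoints.
\begin{itemize}
\item \emph{Variable factors} $P^\mu_{m_i}$ with $\mu\in G$. Each has its own variable $m_i\in\{0,\dots,H\}$, called a $\mu$-variable. Every $\mu\in G$ must occur.
\item \emph{Fixed factors}. These are $\chi$, which must occur; $P^\mu_h$ and $\Delta^\mu_h$ with $\mu\notin G$; and $\theta_j^F$ and $\theta_j^F-\theta_j^{F\setminus\{\mu\}}$ with $F\subseteq G^c$ and $\mu\in F$.
\end{itemize}
For each $\mu\notin G$ a factor $P^\mu_h$ must occur, and $\lambda_\mu$ denotes the least such $h$. We require $h>\lambda_\mu$ in every factor $\Delta^\mu_h$, and $j_F\ge\lambda_F$ in every factor involving $\theta^F_j$. The \emph{order} of the word is the largest of the numbers $0$, $h-\lambda_\mu$ for its factors $\Delta_h^\mu$, and $j_\mu-\lambda_\mu$ for its factors $\theta_j^F-\theta_j^{F\setminus\{\mu\}}$.
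\end{defn}

For $\mu\in G$, let $\lambda_\mu(\bm)$ be the least of the $\mu$-variables. Call $\bm$ \emph{admissible} if $\lambda(\bm)\in A$. Let $\fB$ be the linear span of the functions $1_{\le\bn}$ with $\bn$ admissible. For $\beta\in\fB$, define $\Phi[\beta]$ by replacing each variable factor $P^\mu_{m_i}$ by $\Delta^\mu_{m_i}$, multiplying by $\beta(\bm)$, and summing over $\bm$. Thus $\Phi[1_{\le\bn}]=\Phi(\bn)$.

Because $A$ is closed under $\wedge$, a product $\Phi[\beta]\Phi'[\beta']$ is again of this form, with coefficient $\beta\otimes\beta'$. Its order is at least that of either word. Adjoints are also of this form.

Write $\omega(s)$ for any bound of the form $CL^C2^{-\epsilon s/L}$. Suppose $\Phi$ has order $s$ and $\bm$ is admissible. Lemma \ref{LemmaWord} with $V=Z^{\lambda(\bm)}$, together with the trivial bound, gives
\begin{equation}\label{EqnOneWord}
\|\Phi(\bm)\|\lesssim\min(1,2^{CL-\epsilon s})\lesssim2^{-\epsilon s/L}.
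\end{equation}
Indeed, the factors $P^\mu_{\lambda_\mu}$ supply the smoothing factors. A factor which realizes the order is an average of differences of elementary operators with $\zeta=2^{-\epsilon s}$, or a sum of boundedly many products containing such an average.

The next theorem extends \eqref{EqnOneWord} to sums of arbitrarily many terms.

\begin{thm}\label{ThmCalculus}
Let $\Phi$ be a word of order $s$, and let $\beta\in\fB$ with $|\beta|\lesssim1$.
\begin{itemize}
\item[(a)] $\|\Phi[\beta]\|\le\omega(s)$.
\item[(b)] Let $\mu\in G$ and $s'\ge1$. If $\beta$ vanishes whenever all the $\mu$-variables differ by less than $s'$, then $\|\Phi[\beta]\|\le\omega(s+s')$.
\end{itemize}
\end{thm}

\begin{proof}
We induct on $|G|$. The words used at each stage are longer than those at the previous stage by a bounded factor, so a single choice of $a_0$ serves throughout. If $G=\emptyset$, (a) is \eqref{EqnOneWord}. Assume (a) for fewer free directions.

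\emph{Step 1: proof of (b).} Write $\bm=(\bh,\bm')$, where $\bh$ lists the $\mu$-variables. For $0\le h<H$, put
\[
\beta_h(\bh,\bm')=\beta(\bh\vee h,\bm')-\beta(\bh\vee(h+1),\bm').
\]
This operation keeps $1_{\le\bn}$ if $\lambda_\mu(\bn)=h$, and annihilates it otherwise. Hence $\beta=\sum_h\beta_h$. Moreover, $\beta_h$ is bounded, depends on $\bh$ only through $\bh\vee h$, and vanishes if $\min\bh>h$. Summing the $\Delta$'s with indices at most $h$, we obtain
\[
\Phi[\beta]=\sum_{\bv\ge0,\ \min\bv=0}\ \sum_hY_{h,\bv}.
\]
In $Y_{h,\bv}$, the $i$th factor of direction $\mu$ is $P^\mu_h$ if $v_i=0$, and $\Delta^\mu_{h+v_i}$ otherwise. The remaining variables carry the coefficient $\beta_h(h+\bv,\cdot)$. By hypothesis, this coefficient vanishes unless $\max\bv\ge s'$.

Thus $Y_{h,\bv}$ comes from a word with free directions $G\setminus\{\mu\}$ and with $\lambda_\mu=h$, and its coefficient is a combination of admissible boxes for that word. The products $Y_{h,\bv}Y_{h',\bv}^*$ and $Y_{h,\bv}^*Y_{h',\bv}$ have order at least $\max(s,\max\bv,|h-h'|)$. The inductive hypothesis and the Cotlar--Stein lemma give $\|\sum_hY_{h,\bv}\|\le\omega(s+\max\bv)$. Summing over $\bv$ proves (b).

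\emph{Step 2: only the diagonal matters.} The \emph{symbol} of $\beta$ is the function $b(m)$, $m\in\{0,\dots,H\}^G$, obtained by giving every $\mu$-variable the value $m_\mu$.

Replacing each $\mu$-variable in $\beta$ by the maximum of all the $\mu$-variables preserves $\fB$. By (b), it changes $\Phi[\beta]$ by at most $\omega(s)$. Doing this for every $\mu\in G$ shows that $\|\Phi[\beta]\|\le\omega(s)$ if $b=0$.

Now consider two words with the same fixed factors, in the same order. They can be merged into one word by inserting variable factors on which the coefficient does not depend, since $\sum_h\Delta^\mu_h=I$. Therefore
\begin{equation}\label{EqnCompare}
\text{two such operators with the same symbol differ by at most $\omega(s)$ in norm.}
\end{equation}

\emph{Step 3: boundedness.} Let $S$ be the product of the fixed factors of $\Phi$, so that $\|S\|\lesssim1$. Let $J$ be the set of $k\in\N^G$ with $(k,\lambda_{G^c})\in A$. Symbols lie in the span $\fB_J$ of the $1_{\le k}$, $k\in J$. This is an algebra, since $J$ is closed under $\wedge$. Put
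\[
\Pi_G(b)=\sum_mb(m)\prod_{\mu\in G}\Delta^\mu_{m_\mu}.
\]
By \eqref{EqnCompare}, it suffices to estimate $R=S\,\Pi_G(b)$ for $b\in\fB_J$ with $|b|\le1$. Let $x$ be the supremum of these norms; it is finite because $\fB_J$ is finite dimensional. By \eqref{EqnCompare} again,
\[
\|RR^*-S\,\Pi_G(|b|^2)S^*\|\le\omega(s).
\]
Hence $x^2\le Cx+\omega(0)$, and so $x\le\omega(0)$.

\emph{Step 4: decay.} For $k\in J$, let $\mathcal{C}_k$ be the set of $m$ for which $k$ is the least element of $J$ above $m$. These sets are disjoint, and
\[
1_{\mathcal{C}_k}=1_{\le k}\prod_{k'\in J,\ k'\le k,\ k'\ne k}(1-1_{\le k'})\in\fB_J.
\]
Every $b\in\fB_J$ equals $\sum_kb(k)1_{\mathcal{C}_k}$. Put $\Pi_k=\Pi_G(1_{\mathcal{C}_k})$ and $P_k=\Pi_G(1_{\le k})$. The operator
\[
R'=\sum_{k\in J}|b(k)|^4\,(S\Pi_k)(P_kS^*S)(S\Pi_k)^*
\]
has a coefficient bounded by $1$. It has the same fixed factors as $(RR^*)^2$, and the same symbol $|b|^4$. Hence
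\[
\|R\|^4\le\|R'\|+\omega(s)\le\max_{k\in J}\|P_kS^*S\|\cdot\Big\|\sum_kS\Pi_k\Pi_k^*S^*\Big\|+\omega(s).
\]
The maximum is at most $\omega(s)$ by \eqref{EqnOneWord}. The norm of the sum is at most $\omega(0)$ by \eqref{EqnCompare} and Step 3. This proves (a).
\end{proof}

\section{A shifted maximal function}\label{SecMax}

Fix a nonempty $F_0\subseteq\{1,\dots,\nu\}$, and put $\Theta_j=\sum_{F\subseteq F_0}(-1)^{|F_0\setminus F|}\theta_j^F$. The notation $\sup'$ means the supremum over those $j\in A$ with a prescribed value of $j_{F_0}$.

\begin{prop}\label{PropL2Max}
$\displaystyle\sum_{j_{F_0}}\big\|{\sup}'|Q_{j,L}\Theta_j\chi f|\big\|_2^2\lesssim L^C\|f\|_2^2$.
\end{prop}

\begin{proof}
Write $P_j^E=\prod_{\mu\in E}P^\mu_{j_\mu}$, in increasing order of $\mu$. We rewrite $P^1_{j_1}\cdots P^\nu_{j_\nu}$ by means of two identities.

First, let $E\subseteq F^c$. In $P_j^{F^c}$, move the factors with $\mu\notin E$ to the left one at a time, using
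\[
YP=PY+(I-P)YP-PY(I-P).
\]
This expresses $P_j^{F^c}$ as a signed sum of terms $P_j^{(F')^c}Y$ with $F\cup E\subseteq F'$. Here $Y$ is a product of factors $P^\mu_{j_\mu}$ with $\mu\in F'\setminus F$ and factors $I-P^\mu_{j_\mu}$ with $\mu\in F'\setminus(F\cup E)$, and each of these occurs. We call this \emph{reordering with respect to $E$}.

Second, let $U(j_F)$ be the set of $m\in\{0,\dots,H\}^{F^c}$ such that $m\le k_{F^c}$ for some $k\in A$ with $k_F=j_F$. If $m\notin U(j_F)$, then $m_\mu>j_\mu$ for some $\mu$. So inclusion--exclusion gives
\begin{equation}\label{EqnInsert}
I=\Pi_{F^c}(1_{U(j_F)})+\sum_{\emptyset\ne E\subseteq F^c}\pm\,\Pi_{F^c}\Big((1-1_{U(j_F)})\prod_{\mu\in E}1_{m_\mu>j_\mu}\Big).
\end{equation}

Begin by reordering $P^1_{j_1}\cdots P^\nu_{j_\nu}$ with respect to $F_0$. Given a term which starts with $P_j^{F^c}$, insert \eqref{EqnInsert} immediately after that factor. For the first term of \eqref{EqnInsert}, stop. For the others, reorder with respect to $E$ and repeat. Since $F$ grows each time, we end with boundedly many terms
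\[
\pm P_j^{F^c}\sV_{j_F},\qquad F\supseteq F_0,
\]
whose shapes do not depend on $j$, and where $\sV_{j_F}$ depends only on $j_F$. The operator $N_jP_j^{F^c}$ is dominated by $\fM$. So it suffices to prove, for each shape, that
\begin{equation}\label{EqnBessel}
\sum_{j_F}\|Y_{j_F}f\|_2^2\lesssim L^C\|f\|_2^2,\qquad Y_{j_F}=\sV_{j_F}\Theta_j\chi .
\end{equation}

Regard all factors of $\sV_{j_F}$ in the directions $G=F_0^c$ as variable factors. The coefficient $\beta$ is then an indicator function. For each $\mu\in F\setminus F_0$, it vanishes unless one $\mu$-variable is at most $j_\mu$ and another exceeds $j_\mu$.

We check that $\beta\in\fB$ by expanding it into boxes. The function $1_{U(j_F)}$ and the factors $P^\mu_{j_\mu}$, $\mu\in F$, together contribute a point $k\in A$ with $k_F=j_F$. Each function $1-1_{U(j_{F'})}$ contributes either nothing or a point $k'\in A$ with $k'_{F'}=j_{F'}$. The remaining conditions contribute only the levels $j_\mu$ ($\mu\in F$) and $H$. So for each box, $\lambda$ is the minimum of $k$ and the points $k'$, which lies in $A$.

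Consider $Y_{j_F}Y_{j'_F}^*$. By symmetry, assume $j_\mu-j'_\mu=|j_F-j'_F|=s$ for some $\mu\in F$. If $\mu\in F_0$, write $\Theta_j$ as a signed sum of differences $\theta_j^{E}-\theta_j^{E\setminus\{\mu\}}$. The resulting words have order at least $s$. If $\mu\notin F_0$, the coefficient vanishes unless two $\mu$-variables differ by more than $s$. In both cases Theorem \ref{ThmCalculus} gives $\|Y_{j_F}Y_{j'_F}^*\|\le\omega(s)$. Now \eqref{EqnBessel} follows from Schur's test.
\end{proof}

\begin{thm}\label{ThmShift}
Let $\sM^F_Lf=1_{K_2}\sup_{j\in A}Q_{j,L}\theta_j^F|f|$. For all $F$ and $1<p\le\infty$,
\[
\|\sM^F_Lf\|_p\lesssim L^{C_p}\|f\|_p .
\]
\end{thm}

\begin{proof}
For $F=\emptyset$ the operator is dominated by $\fM$. Let $F=F_0\neq\emptyset$, and assume the result for its proper subsets. Suppose also that the estimate for $F_0$ holds, for all $L$, at some exponent $p_1>1$. This is trivially so for $p_1=\infty$. We show how to lower $p_1$.

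Let $f=1_E$. We may assume $\chi=1$ on $E$. Put
\[
v_j=\min\big(Q_{j,L}\theta^{F_0}_jf,\ |Q_{j,L}\Theta_jf|\big),\qquad w_{j_{F_0}}={\sup}'\,(\theta_j^{F_0})^{-1}v_j .
\]
In the charts for $Z^j$, the maps defining the $\theta^F_j$ are bi-Lipschitz and move points by $O(a)$. So Proposition \ref{PropL2Max} and \eqref{EqnBall} give
\begin{equation}\label{Eqnw}
\sum_{j_{F_0}}\|w_{j_{F_0}}\|_2^2\lesssim L^C|E|,\qquad w_{j_{F_0}}\lesssim\fM f .
\end{equation}
Also by \eqref{EqnBall}, $v_j$ has Lipschitz constant $O(2^{L'}\fM f(x))$ near the center of the chart at $x$, where $L'=(n+1)L$. Hence $v_j\le Q_{j,L'}v_j+C\fM f$. By the definition of $\Theta_j$, it follows that
\begin{equation}\label{EqnBoot}
\sM_L^{F_0}f\le\sum_{F\subsetneq F_0}\sM^F_Lf+C\fM f+\sup_{j_{F_0}}\mathcal{N}_{j_{F_0}}w_{j_{F_0}},
\qquad\mathcal{N}_{j_{F_0}}w=1_{K_2}\,{\sup}'\,Q_{j,L'}\theta_j^{F_0}|w|.
\end{equation}

Choose $1<p_2<\min(p_1,2)$. Then choose $p_3>2$ so large that $p_0=p_1(p_3-2)/(p_3-p_2)$ exceeds $1$. Define $p$ by
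\[
\frac1p=\frac1{p_3}+\Big(1-\frac{p_2}{p_3}\Big)\frac1{p_1}=\frac1{p_3}+\Big(1-\frac2{p_3}\Big)\frac1{p_0}.
\]
The family $\{\mathcal{N}_{j_{F_0}}\}$ is bounded on $L^{p_2}(\ell^{p_2})$, because $\mathcal{N}_{j_{F_0}}w\lesssim\fM(\theta_j^{F_0}w)$. It has norm $O(L^C)$ on $L^{p_1}(\ell^\infty)$, by positivity and our assumption. After linearizing the supremum, interpolation gives the bound $O(L^C)$ on $L^p(\ell^{p_3})$. By \eqref{Eqnw} and H\"older's inequality,
\[
\|(w_{j_{F_0}})\|_{L^p(\ell^{p_3})}\lesssim(L^C|E|)^{1/p_3}\|\fM f\|_{p_0}^{1-2/p_3}\lesssim L^C|E|^{1/p}.
\]
So \eqref{EqnBoot} gives $\|\sM_L^{F_0}1_E\|_p\lesssim L^C|E|^{1/p}$. Interpolation with $L^\infty$ gives the desired estimate at all exponents larger than $p$.

The gain $1/p-1/p_1=(1-p_2/p_1)/p_3$ can be kept bounded below as long as $p_1$ stays away from $1$. Hence every exponent larger than $1$ is reached in finitely many steps.
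\end{proof}

\begin{cor}\label{CorVector}
For $1<p<\infty$, the map $(f_j)\mapsto(T_jf_j)$ is bounded on $L^p(\ell^2)$.
\end{cor}

\begin{proof}
Let $1<p\le2$, and let $F=\{1,\dots,\nu\}$. The positive operators $1_{K_2}Q_{j,L}\theta_j^F$ are bounded on $L^p(\ell^p)$, and have norm $O(L^C)$ on $L^p(\ell^\infty)$ by Theorem \ref{ThmShift}. Interpolating and integrating in $t$, we find that $\{Q_{j,L}T_j\}$ has norm $O(L^C)$ on $L^p(\ell^2)$.

By \eqref{EqnSmoothing}, the family $\{(Q_{j,L+1}-Q_{j,L})T_j\}$ has norm $O(2^{-\epsilon L})$ on $L^2(\ell^2)$. Interpolation gives exponential decay on $L^p(\ell^2)$ for every $1<p\le2$, and we sum over $L$. The same argument applies to $T_j^*$, which gives $p>2$ by duality.
\end{proof}

\section{A Littlewood--Paley decomposition}\label{SecLP}

Fix $j\in A$ and a small constant $\eta>0$, to be chosen in terms of $c_0$. In this section we shrink the support of $\phi$ once more, after all exponents have been fixed. This does not affect $a$.

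For a generator $X_i$ and $k\in A$, write $k(i)=k_{\mu(i)}$. Define
\[
\rho_i=\max\{j(i)-k(i):\ k\in A,\ k\le j,\ j(i)-k(i)\ge\eta|j-k|\},\qquad z_i=\lceil j(i)-(1-\eta)\rho_i\rceil .
\]
Let $k^i\in A$ attain the maximum, so that $|j-k^i|\le\rho_i/\eta$. Number the generators so that
\begin{equation}\label{EqnOrder}
\rho_1\le\dots\le\rho_r .
\end{equation}

For real $h\ge0$, put $\pi^i_h=\sE(2^{-h|d_i|}X_i)$. For integers $h\ge1$, omitting the index $i$, put
\[
D_h=\pi_h-\pi_{h-1},\qquad\tilde D_h=3(\pi_h+\pi_{h-1})-2(\pi_h^2+\pi_h\pi_{h-1}+\pi_{h-1}^2).
\]
Both are convolutions along the flow with dilates of fixed bump functions of integral zero. With $g(x)=3x^2-2x^3$ we have $\tilde D_hD_h=g(\pi_h)-g(\pi_{h-1})$. For $h\le b$, estimating the convolution kernels in $L^1$ gives
\begin{equation}\label{EqnOneDim}
\|D^i_b\pi^i_h\|+\|\pi^i_h(I-\pi^i_b)\|\lesssim2^{-(b-h)|d_i|}.
\end{equation}

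We add one more index, by setting $D^i_{-\infty}=g(\pi^i_{z_i})$ and $\tilde D^i_{-\infty}=I$. Let $\bD^iu$ be the sequence whose entries are $D^i_hu$ for $h=-\infty$ and $h>z_i$, and are zero for $1\le h\le z_i$. Put $\sI=\{-\infty,1,2,\dots\}^r$ and
\[
\Gamma_j=\bD^r\cdots\bD^1,\qquad\Sigma\,(u_m)_{m\in\sI}=\sum_m\tilde D^1_{m_1}\cdots\tilde D^r_{m_r}u_m .
\]
Then $\Sigma\Gamma_j=I$, and $\Sigma$ depends on $j$ only through the numbering \eqref{EqnOrder}. Iterating the Littlewood--Paley and Fefferman--Stein inequalities along single flows shows that, for $1<p<\infty$,
\begin{equation}\label{EqnLP}
\Sigma:L^p(\ell^2(\sI))\to L^p\quad\text{and}\quad(u_j)\mapsto(\Gamma_ju_j):L^p(\ell^2(A))\to L^p(\ell^2(A\times\sI))
\quad\text{are bounded.}
\end{equation}

For $s\in\N$, let $R^s_j$ be the set of $m\in\sI$ satisfying both of the following.
\begin{itemize}
\item $m_i\le j(i)+s$ for every $i$.
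\item There is no $k\in A$ with $k\le j$, $|j-k|>s/\eta$, and $m_i\le k(i)+\eta|j-k|$ for every $i$.
\end{itemize}
These sets increase to $\sI$ as $s\to\infty$. The rest of this section proves the following.

\begin{prop}\label{PropLocalize}
$\|1_{\sI\setminus R^s_j}\Gamma_jT_j\|+\|1_{\sI\setminus R^s_j}\Gamma_jT_j^*\|\lesssim2^{-\epsilon s}$, uniformly in $j$.
\end{prop}

\subsection{Long flows}
Let $k\le j$ belong to $A$. Theorem \ref{ThmChart} gives $|Z^k_w|_{Z^k}\le C_w$ for every iterated bracket. Also $|v|_{Z^j}\le2^{C_0|j-k|}|v|_{Z^k}$, where $C_0$ depends only on the degrees. If $d_w$ is the degree of the bracket, it follows that
\begin{equation}\label{EqnBracket}
|Z^j_w|_{Z^j}\le C_w\,2^{C_0|j-k|-(j-k)\cdot d_w}.
\end{equation}

Put $\|u\|_{(j)}=\|u\|_2+\sum_l\|Z^j_lu\|_2$. Functions in this section may take values in a Hilbert space, and they are supported in $K_2$. We have
\begin{equation}\label{EqnSobolev}
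\begin{gathered}
\|Q_{j,L}u\|_{(j)}\lesssim2^L\|u\|_2,\qquad\|(I-Q_{j,L})u\|_2\lesssim2^{-L}\|u\|_{(j)},\\
\|(I-\pi^i_{j(i)+L})u\|_2\lesssim2^{-L|d_i|}\|u\|_{(j)}.
\end{gathered}
\end{equation}
The first estimate follows from \eqref{EqnBall}, and the others from the fundamental theorem of calculus.

\begin{lemma}\label{LemmaFlow}
Let $h\ge z_i$, $Y=2^{-h|d_i|}X_i$, and $|s|\le1$. Then
\[
\|u\circ e^{sY}\|_{(j)}\lesssim2^{C(j(i)-h)_+}\|u\|_{(j)},\qquad C=C(\eta).
\]
\end{lemma}

\begin{proof}
Let $Y_{m,l}=\operatorname{ad}(Y)^mZ^j_l$. Apply \eqref{EqnBracket} with $k=j$ and with $k=k^i$. Since $j(i)-h\le(1-\eta)\rho_i$, this gives
\[
|Y_{m,l}|_{Z^j}\lesssim\min\big(2^{m|d_i|(j(i)-h)},\ 2^{C_0\rho_i/\eta-m\eta|d_i|\rho_i}\big).
\]
So for some $m_0=m_0(\eta)$, each $Y_{m_0,l}$ is a bounded combination of the $Y_{0,l'}$. The transports of the fields $Y_{m,l}$, $m<m_0$, under the flow of $Y$ therefore satisfy a linear differential equation with bounded coefficients. By Gronwall's inequality, the transport of $Z^j_l$ is pointwise a bounded combination of these $Y_{m,l}$. Now use the first of the two bounds.
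\end{proof}

The next lemma says that decomposing along $X_i$ preserves frequency localization along the later generators.

\begin{lemma}\label{LemmaCommute}
Fix $\Lambda\ge1$. Let $i<i'$ and $\rho=\rho_i\ge1$. Let $b\ge\max(z_{i'},j(i')-\Lambda\rho)$ and $0\le\sigma\le\Lambda\rho$. If $\|u\|_2\lesssim1$ and $\|u\|_{(j)}\lesssim2^{\Lambda\rho}$, then
\[
\|(I-\pi^{i'}_{b+\sigma})\bD^i\pi_b^{i'}u\|_2+\|\pi_b^{i'}\bD^i(I-\pi^{i'}_{b+\sigma})u\|_2\lesssim2^{-\epsilon\sigma}.
\]
\end{lemma}

\begin{proof}
Write $z=z_i$, and let $L=\Lambda'\rho$ with $\Lambda'$ a large integer. For $h'>z$, put $E_{h'}=\tilde D^i_{h'}$ and $u_{h'}=D^i_{h'}u$. Put also $E_z=\pi^i_z$ and $u_z=(3\pi^i_z-2(\pi^i_z)^2)u$. Then $\sum\|u_{h'}\|_2^2\lesssim1$. By \eqref{EqnSobolev} and Lemma \ref{LemmaFlow}, if $\Lambda'$ is large enough then, in $L^2$,
\[
u=\sum_{z\le h'\le j(i)+L}E_{h'}Q_{j,L}\chi u_{h'}+O(2^{-\Lambda\rho}).
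\]
Count the index $h=-\infty$ as $h=z$. By Schur's test, it suffices to bound the operators
\begin{equation}\label{EqnEntries}
(I-\pi^{i'}_{b+\sigma})D^i_h\pi_b^{i'}E_{h'}Q_{j,L}\chi,\qquad\pi_b^{i'}D^i_h(I-\pi^{i'}_{b+\sigma})E_{h'}Q_{j,L}\chi
\end{equation}
by $C2^{-\epsilon\max(\sigma,|h-h'|)}$.

Take as new generators
\[
Y=2^{-\min(h,h')|d_i|}X_i,\qquad Y'=2^{-b|d_{i'}|}X_{i'},\qquad2^{-L}Z^j_1,\dots,2^{-L}Z^j_q .
\]
Consider a bracket $V_w$ in which these three kinds of generators occur $n_1$, $n_2$, and $n_3$ times. Put $\rho'=\rho_{i'}\ge\rho$. Apply \eqref{EqnBracket} with $k=k^i\wedge k^{i'}$ and with $k=k^i$. We find that $\log_2|V_w|_{Z^j}$ is bounded, up to an additive constant depending on $w$, by each of
\[
\big(C_0/\eta-\eta|d_{i'}|n_2\big)\rho'\qquad\text{and}\qquad\big(C_0/\eta-\eta|d_i|n_1+\Lambda|d_{i'}|n_2-\Lambda'n_3\big)\rho .
\]
If $n_2$ is large, the first is at most $-L$. If $n_2$ is bounded and $n_1+n_3$ is large, the second is at most $-L$. So there is a fixed $n_*$ such that all brackets of length greater than $n_*$ are bounded combinations of the $2^{-L}Z^j_l$. By the Jacobi identity and Lemma \ref{LemmaRegular}, the brackets of length at most $n_*$ form a regular list $V$, uniformly in all the parameters.

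Both operators in \eqref{EqnEntries} contain a smoothing factor, with $\|\varphi\|_{C^1}\lesssim1$, for every generator of $V$. These are the coarser of $D^i_h$ and $E_{h'}$, the factor $\pi^{i'}_b$, and the factors of $Q_{j,L}$. The factor $I-\pi^{i'}_{b+\sigma}$ is an average of differences with $\zeta=2^{-\sigma|d_{i'}|}$. If $h\neq h'$, the finer of $D^i_h$ and $E_{h'}$ has a kernel of integral zero, so it is an average of differences with $\zeta=2^{-|h-h'||d_i|}$. Lemma \ref{LemmaWord} gives the required bound, provided $\phi$ has small enough support.
\end{proof}

\subsection{Proof of Proposition \ref{PropLocalize}}
We treat $T_j$; the proof for $T_j^*$ is the same. The complement of $R^s_j$ is covered by sets of two kinds, and to each we attach a number $\tau$:
\begin{itemize}
\item[(i)] $\{m_i>j(i)+\tau,\text{ and }m_{i'}\le j(i')+\tau\text{ for all }i'<i\}$, where $1\le i\le r$ and $\tau=s$;
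\item[(ii)] $\{m_i\le k(i)+\eta\tau\text{ for all }i\}$, where $k\in A$, $k\le j$, and $\tau=|j-k|>s/\eta$.
\end{itemize}
There are $O((1+\tau)^\nu)$ sets with a given $\tau$. So it suffices to show, for large $\tau$ and $\|f\|_2=1$, that the restriction of $\Gamma_jT_jf$ to each set has norm $O(2^{-\epsilon\tau})$. We call such quantities \emph{negligible}.

Let $0<\eta'\le\eta^2$ be another small constant. By \eqref{EqnSmoothing}, we may replace $T_jf$ by $u_0=Q_{j,\eta'\tau}T_jf$. Let $\bD^i_\tau$ be $\bD^i$ with the entries $h>j(i)+\tau$ deleted, and put $u_i=\bD^i_\tau u_{i-1}$. Then $\|u_i\|_2\lesssim1$. Since $\bD_\tau^i$ has $O(\rho_i+\tau)$ nonzero entries, \eqref{EqnSobolev} and Lemma \ref{LemmaFlow} give
\begin{equation}\label{EqnStates}
\|u_i\|_{(j)}\lesssim2^{C_1\max(\rho_i,\eta'\tau)}.
\end{equation}
Here $\rho_0=0$, and $C_1$ depends on $\eta$ but not on $\eta'$.

Let $i_0\ge0$ be the last index with $\rho_{i_0}\le\eta'\tau$. For all later indices we have $\tau\le\rho_i/\eta'$. This allows us to use Lemma \ref{LemmaCommute} below with a fixed $\Lambda=\Lambda(\eta,\eta')$.

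\medskip
\emph{Sets of kind (i).} Put $b=j(i)+\tau/2$. If $\eta'$ is small, then \eqref{EqnSobolev} and \eqref{EqnStates} show that $(I-\pi^i_b)u_{\min(i_0,i-1)}$ is negligible. For $i_0<i'<i$, Lemma \ref{LemmaCommute} gives
\[
\|(I-\pi^i_{b+\sigma})u_{i'}\|_2\lesssim\|(I-\pi^i_b)u_{i'-1}\|_2+2^{-\epsilon\sigma}.
\]
Apply this repeatedly with $\sigma=\tau/(4r)$, increasing $b$ each time. We find that $(I-\pi^i_b)u_{i-1}$ is negligible for some $b\le j(i)+3\tau/4$. By \eqref{EqnOneDim}, the sequence $(D^i_hu_{i-1})_{h>j(i)+\tau}$ is negligible. The remaining operators $\bD^{i+1},\dots,\bD^r$ are bounded, which finishes this case.

\medskip
\emph{Sets of kind (ii).} Put $b_i=k(i)+4\eta\tau$. We claim that, for any order of the factors,
\begin{equation}\label{EqnLow}
\Big(\prod_{i=1}^r\pi^i_{b_i}\Big)u_{i_0}\quad\text{is negligible.}
\end{equation}
Let $k'=k\wedge k^1\wedge\dots\wedge k^{i_0}\in A$. Then $|k-k'|\le\eta'\tau/\eta\le\eta\tau$. We apply Lemma \ref{LemmaWord} with $V=Z^{k'}$.
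\begin{itemize}
\item The $\pi^i_{b_i}$ are smoothing factors with $\|\varphi\|_{C^1}\lesssim2^{C\eta\tau}$.
\item The entries of $\bD^1,\dots,\bD^{i_0}$, and the factors of $Q_{j,\eta'\tau}$, are averages of elementary operators.
\item Take $I$ from \eqref{EqnCancel} for the pair $k'\le j$, and let $t'$ be $t$ with the coordinates in $I$ set to zero. Then $T_j=\int(B_{2^{-j}t}-B_{2^{-j}t'})\vsig_j(t)\,dt$, an average of differences with $\zeta=2^{-c_0\tau}$.
\end{itemize}
Since $u_{i_0}$ has $O(\tau^r)$ entries, the norm in \eqref{EqnLow} is $O(\tau^r2^{C\eta\tau-\epsilon c_0\tau})$, where $C$ and $\epsilon$ do not depend on $\eta$. We fix $\eta$ so small that this is negligible. This proves \eqref{EqnLow}.

Call $i$ \emph{dominant} if $j(i)-k(i)\ge\eta\tau$. In that case $\rho_i\ge j(i)-k(i)$, and so
\begin{equation}\label{EqnDominant}
i>i_0,\qquad z_i\le k(i)+\eta\tau+1 .
\end{equation}
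If $i$ is not dominant, then $b_i\ge j(i)+3\eta\tau$. For small $\eta'$, $(I-\pi^i_{b_i})u_{i_0}$ is then negligible by \eqref{EqnSobolev} and \eqref{EqnStates}. Let these factors act first in \eqref{EqnLow}, and telescope the others. Up to a negligible error, we obtain
\[
u_{i_0}=\sum_{i\text{ dominant}}v^{(i)},\qquad v^{(i)}=(I-\pi^i_{b_i})\Big(\prod_{i'<i,\ i'\text{ dominant}}\pi^{i'}_{b_{i'}}\Big)u_{i_0}.
\]

Fix a dominant $i$. Put $v_{i_0}=v^{(i)}$ and $v_{i'}=\bD_\tau^{i'}v_{i'-1}$ for $i'>i_0$. By \eqref{EqnDominant} and Lemma \ref{LemmaFlow}, $\|v_{i'}\|_{(j)}\lesssim2^{C\max(\rho_{i'},\tau)}$. By \eqref{EqnOneDim}, $\pi^i_bv_{i_0}$ is negligible for $b=k(i)+3\eta\tau$. For $i_0<i'<i$, the second estimate of Lemma \ref{LemmaCommute} gives
\[
\|\pi^i_{b-\sigma}v_{i'}\|_2\lesssim\|\pi^i_bv_{i'-1}\|_2+2^{-\epsilon\sigma}.
\]
Apply this repeatedly with $\sigma=\eta\tau/r$; all the levels stay above $z_i$ by \eqref{EqnDominant}. We find that $\pi^i_bv_{i-1}$ is negligible for some $b\ge k(i)+2\eta\tau$. By \eqref{EqnOneDim} and \eqref{EqnDominant}, the entries of $\bD^iv_{i-1}$ with $h\le k(i)+\eta\tau$, including $h=-\infty$, form a negligible sequence. The remaining operators are again bounded, and the proof is complete.\qed

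\section{Completion of the proof}\label{SecEnd}

Split $A$ into at most $r!$ classes according to the numbering \eqref{EqnOrder}, and let $j$ range over one class.

The sets $R^s_j$ have overlap $O((1+s)^\nu)$. Indeed, suppose $m\in R^s_j\cap R^s_{j'}$, and put $k=j\wedge j'\in A$. Then $m_i\le k(i)+s$ for all $i$. The second condition defining these sets forces $|j-k|\le s/\eta$ and $|j'-k|\le s/\eta$. Hence $|j-j'|\le s/\eta$.

Let $\chi_j^s$ be the indicator function of $R^s_j\setminus R_j^{s-1}$, where $R^{-1}_j=\emptyset$. The map $\iota_su=(\chi^s_ju)_j$ from $\ell^2(\sI)$ to $\ell^2(A\times\sI)$ has norm $O((1+s)^{\nu/2})$. Let $\mathcal{T}_{s,s'}$ be the operator on $L^p(\ell^2(A\times\sI))$ which acts on the $j$th component by $\chi^s_j\Gamma_jT_j\Gamma_j^*\chi^{s'}_j$. Since $\Sigma\Gamma_j=I$,
\[
\sum_jT_j=\sum_{s,s'\ge0}\Sigma\,\iota_s^*\,\mathcal{T}_{s,s'}\,\iota_{s'}\,\Sigma^* .
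\]

By \eqref{EqnLP} and Corollary \ref{CorVector}, the operators $\mathcal{T}_{s,s'}$ are uniformly bounded for each $1<p<\infty$. By Proposition \ref{PropLocalize}, their norm for $p=2$ is $O(2^{-\epsilon\max(s,s')})$. Interpolation gives such decay for every $1<p<\infty$. Therefore
\[
\Big\|\sum_jT_j\Big\|_{L^p\to L^p}\lesssim\sum_{s,s'\ge0}(1+s+s')^\nu\,2^{-\epsilon_p\max(s,s')}\lesssim1 .
\]
This bound does not depend on the truncation of $A$, and the series for $K$ converges in distributions. Theorem \ref{ThmMain} follows.\qed

\section{Examples}\label{SecExamples}

In both examples $N=\nu=3$ and $\delta t=(\delta_1t_1,\delta_2t_2,\delta_3t_3)$.

\subsection{A sparse set of scales on the Heisenberg group}
Let $X$, $Y$, and $U=[X,Y]$ be a basis of left invariant vector fields on the Heisenberg group, and let
\[
\gamma_t(x)=x\exp\big(t_2^3X+t_3^3Y+(t_1^2+t_1t_2t_3^2)U\big).
\]
Then $W=3t_2^3X+3t_3^3Y+(2t_1^2+4t_1t_2t_3^2)U$. The pure powers produce $U$ with the degrees $(2,0,0)$ and $(0,3,3)$, and they must control $U$ with the degree $(1,1,2)$. So the hypotheses hold precisely when, for some $C$, every $j\in A$ satisfies
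\begin{equation}\label{EqnHeis}
j_2+2j_3\ge j_1-C\qquad\text{or}\qquad2j_2+j_3\le j_1+C .
\end{equation}

Let $A$ consist of the points $(3m,\,m+2x,\,m-y)$, where $m$ is a power of $10$ and $x\le y\le m/2$ are powers of $4$. This set is closed under $\wedge$. The first inequality in \eqref{EqnHeis} holds if $x=y$, and the second holds if $x<y$. So Theorem \ref{ThmMain} applies.

On the other hand, $A$ cannot be covered by finitely many convex sets, closed under $\wedge$, on which \eqref{EqnHeis} holds. One of these sets would contain pairs $(3m,m+2x,m-x)$ and $(3m,m+2y,m-y)$ with $x<y$ and $x$ arbitrarily large. It would then contain their minimum, and by convexity the point $(3m,m+2x,m-2x)$. At that point both inequalities fail once $2x>C$.

\subsection{Proof of Proposition \ref{PropSharp}}
On $\R^2$, let $\gamma_t(x)=x+(t_1,\,t_1^2+t_2t_3)$. For $m\ge1$, let $A_m$ be a set of $2^m$ points $j\in\N^3$ with
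\[
j_1=2^m,\qquad j_2+j_3=2j_1+2m,
\]
and let $A=\bigcup_mA_m$. Since $j_2+j_3\ge2j_1$, (H1) and (H2) hold with the generators $\partial_1$ and $2\partial_2$, of degrees $(1,0,0)$ and $(2,0,0)$.

Let $K\in\widetilde\sK$ and $j\in A_m$, and put $\lambda=4^{-m-2^m}|\xi_2|$. The cancellation in $t_2$, and van der Corput's lemma in $t_1$, bound the multiplier of $T_j$ by
\[
C\min(1,\lambda)(4^m\lambda)^{-1/2}=C2^{-m}\min(\lambda^{1/2},\lambda^{-1/2}).
\]
The sum of these bounds over $j\in A$ is bounded uniformly in $\xi$. So $T$ is bounded on $L^2$.

Now take $\vsig_j(t)=\varphi(t_1)\varphi(t_2)\varphi(t_3)$, where $\varphi$ has small support, $\int\varphi=0$, and $\int u\varphi(u)\,du\ne0$. After a dilation, every $T_j$ with $j\in A_m$ becomes
\[
S_mf(x)=\iint f(x_1+t_1,\,x_2+t_1^2+4^{-m}y)\,\varphi(t_1)\,dt_1\,d\sigma(y).
\]
Here $\sigma$ is the image of $\varphi(t_2)\varphi(t_3)\,dt_2\,dt_3$ under $(t_2,t_3)\mapsto t_2t_3$. It is nonzero because its first moment is nonzero.

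Let $f_m(x)=\varphi(4^mx_1)\varphi(4^mx_2)$, and put $z=4^m(x_2+x_1^2)$. As a function of $(x_1,z)$, $4^mS_mf_m$ converges locally uniformly to
\[
\varphi(-x_1)\iint\varphi(u)\,\varphi(z-2x_1u+y)\,du\,d\sigma(y).
\]
This limit is not identically zero, since for $x_1\neq0$ the Fourier transform in $z$ of the integral is a product of nonzero entire functions. Hence $\|S_mf_m\|_p\gtrsim4^{-m-m/p}$, while $\|f_m\|_p\approx4^{-2m/p}$. It follows that
\[
\Big\|\sum_{j\in A_m}T_j\Big\|_{L^p\to L^p}\gtrsim2^{m(2/p-1)}.
\]
This tends to infinity for $p<2$. Since these are convolution operators, the norms also tend to infinity for $p>2$. By the closed graph theorem, for each $p\ne2$ there is a bounded sequence $(c_m)$ such that $\sum_mc_m\sum_{j\in A_m}T_j$ is unbounded on $L^p$. Its kernel belongs to $\widetilde\sK$.\qed

\end{document}
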